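\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Principal cycles on cubic surfaces]
{Arbitrarily Many Principal Cycles on Cubic Surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pencil of real cubic surfaces is constructed along which the number
of hyperbolic closed lines of curvature is unbounded. Thus the analogue
of Hilbert's sixteenth problem for lines of curvature has a negative
answer in every degree greater than two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In 1796 Monge \cite{Mo} found that the lines of curvature of a triaxial
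ellipsoid are closed, except for the arcs that join its four umbilic
points. These closed lines, or \emph{principal cycles}, fill annuli. No
quadric has an isolated one.

The umbilics of the ellipsoid belong to the first, denoted $D_1$, of
the three generic types of Darboux \cite{Da}. Its cycles, however, are
exceptional. Gutierrez and Sotomayor \cite{GS1,GS2} showed that the
typical principal cycle is \emph{hyperbolic}: its return map has
derivative different from $1$, so the cycle is isolated and survives
small deformations. They also found recurrent lines on smooth
deformations of the ellipsoid. The birth of cycles at bifurcating
umbilics was studied in \cite{GSG}.

Lines of curvature on algebraic surfaces were considered by Garcia and
Sotomayor \cite{Alg}, and Sotomayor \cite[Problem 2]{So} proposed to
determine the structurally stable configurations in degree three and
higher. A basic question about these configurations is the one that
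Hilbert asked for planar polynomial vector fields:

\smallskip
\emph{Is the number of isolated principal cycles of an algebraic surface
bounded in terms of its degree?}
\smallskip

For vector fields in the plane such a bound is the main result of the
recent preprint \cite{O}. Building on it, Gulkanov \cite{Gu} obtained a
bound for generic finite-parameter families of vector fields on the
sphere. Neither work is used below. They do not cover principal
foliations, which are not orientable around Darbouxian umbilics, and I
know of no earlier answer to the question in any degree above two.

Here it is proved that there is no bound, already for a single pencil
of cubic surfaces. The cycles lie on a strictly convex component, close
to an ellipsoid, with exactly four umbilics, all of type $D_1$. See
Theorem \ref{th:1}. The determination of the stable configurations is
not addressed.

The cycles come from the transition map around a $D_1$ umbilic. In
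general this map has different one-sided derivatives, and its Schwarzian
derivative can be unbounded. A long band of curvature lines changes
width each time it turns around the umbilic, and picks up a Schwarzian
term weighted by that width. Two mirror umbilics contribute with
opposite signs. By a choice of the rotation number, the sum of these
terms can be given the shape of any odd polynomial.

Section \ref{sec:2} derives the transition map from the Lie--Cartan
resolution of the umbilic. The pencil is constructed in Section
\ref{sec:3}. The sums just mentioned are studied in Section
\ref{sec:4}, and Section \ref{sec:5} shows that they govern the return
maps. These results are assembled in Section \ref{sec:6}.

\section{Preliminaries on $D_1$ Umbilic Points}\label{sec:2}

Consider a smooth family of surfaces, with a finite dimensional
parameter $P$, having an umbilic of type $D_1$. In a Monge chart at the
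umbilic, the cubic part of the surface is
\[
\frac a6x_1^3+\frac b2x_1x_2^2+\frac c6x_2^3,\qquad
b\ne0,\quad \frac ab>\Big(\frac c{2b}\Big)^2+2 .
\]

The following description is taken from \cite{GS1} and
\cite[Section 2.1]{Cod}. The pairs (point, direction) that satisfy the
equation of curvature lines form a smooth cylinder, which contains the
projective line over the umbilic. Each side of this line projects
diffeomorphically onto a punctured neighborhood of the umbilic and
carries one principal foliation. The Lie--Cartan field has just one
singularity. It is a saddle, with eigenvalue $a-2b$ along the projective
line and $b-a$ across it. Call
\[
\kappa=\kappa(P)=\frac{a-b}{a-2b}>1
\]
the \emph{exponent} of the umbilic. On a triaxial ellipsoid the cubic
part is divisible by $x_1^2+x_2^2$, so $a=3b$ and $\kappa=2$.

Fix one foliation and a transversal to its separatrix, with coordinate
$v$. Let $v_P$ be the point on the separatrix. Nearby leaves turn around
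the umbilic and come back. This defines a decreasing involution $I=I_P$
that fixes $v_P$. Its \emph{break} is $C=C(P)=-I'(v_P+)$.

To compute $I$, use the finitely smooth normal form for families of
saddles \cite{IY}, \cite[Section 5.1]{Ro}. For any finite $k$ and for
$P$ near $P_0$ there are coordinates $(\theta,r)$, of class $C^k$
jointly with $P$, in which the orbits are those of
\begin{equation}\label{eq:nf}
\theta'=\theta,\qquad r'=-r\big(\kappa(P)+g(r\theta^2,P)\big).
\end{equation}
Here $g=0$ if $\kappa(P_0)$ is irrational, and $g(\cdot,P)$ is a
polynomial without constant term if $\kappa(P_0)=2$. Only these two
cases are needed. Fix $k$ large. The chart may be assumed to contain
$[-1,1]^2$, with the projective line at $r=0$ and the chosen foliation
in $r>0$.

The holonomy from the transversal to $\{r=1\}$ gives a $C^k$ coordinate
$\xi=\xi(v,P)$, taken increasing in $v$. Let the orbit of $(\xi,1)$,
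$\xi>0$, reach $(1,D(\xi))$. Let $\Gamma$ be the regular holonomy from
$\{\theta=1\}$ to $\{\theta=-1\}$ along the rest of the projective line.
Since \eqref{eq:nf} is invariant under $\theta\mapsto-\theta$, the
expression of $I$ in the coordinate $\xi$ is
\begin{equation}\label{eq:inv}
\tilde I(\pm\xi)=\mp D^{-1}\circ\Gamma^{\pm1}\circ D(\xi),\qquad \xi>0.
\end{equation}

Write $\N f=f''/f'$ and $\Sc f=(\N f)'-\frac12(\N f)^2$. Recall that
\[
\N(f\circ g)=(\N f\circ g)g'+\N g,\qquad
\Sc(f\circ g)=(\Sc f\circ g)g'^2+\Sc g .
\]

\subsection{Irrational Exponent}

\begin{proposition}\label{prop:1}
Let $\kappa(P_0)\in(1,3)$ be irrational and put $\delta=v-v_P$. The
following hold uniformly for $P$ near $P_0$ and small $\delta\neq0$.
\begin{itemize}
\item[a)] $I'$, $1/I'$ and $I''$ are bounded. At $v_P$ the right and
left limits of $I'$ are $-C$ and $-1/C$, and the jump of $I''$ is
$O(|C-1|)$.
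\item[b)] $\Sc I=O(1+|\delta|^{\kappa-2})$ and
$\partial_P\Sc I=O(|\delta|^{\kappa-3})$. For $\delta>0$,
\[
\Sc I=\sigma\delta^{\kappa-2}+O(1),
\]
where $\sigma=\sigma(P)$ is continuous.
\item[c)] If $\kappa<2$, $C=1$ and $\sigma=0$, then
$I-v_P=-\delta+\mathrm{const}\cdot\delta^2+O(\delta^3)$ for $\delta>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Here $D(\xi)=\xi^\kappa$. By \eqref{eq:inv},
$\tilde I(\xi)=-\xi H_\pm(|\xi|^\kappa,P)$ for $\pm\xi>0$, with $H_\pm$
of class $C^{k-1}$ and $H_\pm(0,P)=C^{\pm1}$. Hence
$\tilde I''(0\pm)=0$ and
\[
\Sc\tilde I=|\xi|^{\kappa-2}G_\pm(|\xi|^\kappa,P),\qquad
G_+(0,P)=\kappa(\kappa^2-1)H_+'(0,P)/C,
\]
with $G_\pm$ of class $C^{k-4}$. Items a) and b) follow by the chain
rule. In case c), $H_+'(0,P)=0$, so
$\tilde I=-\xi+O(\xi^{1+2\kappa})$.
\end{proof}

\subsection{Exponent Two}

A dot will denote the derivative at $\tau=0$ along a curve $P(\tau)$ with
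$P(0)=0$.

\begin{proposition}\label{prop:2}
Suppose that $\kappa(0)=2$ and $I_0(v)=-v$. Then $C(P)$ is of class
$C^{k-1}$ near $0$, and $\partial_PI$, defined for $v\ne v_P$, tends to
$2\,\partial_Pv_P|_{P=0}$ as $(v,P)\to(0,0)$. Suppose also that
\[
\dot I(v)=m_0+m_1v+m_2v^2+m_3v^3+o(v^3),\qquad v\to0+ .
\]
\begin{itemize}
\item[a)] Then $\dot C=-m_1$.
\item[b)] If $C\equiv1$ along the curve and $m_3\ne0$, then
$\sigma\ne0$ for every small $\tau\neq 0$ at which $\kappa$ is
irrational and less than $2$.
\end{itemize}
\end{proposition}

\begin{proof}
The orbit of $(\xi,1)$ reaches $\theta=1$ at time $T=-\log\xi$. Along it
$W=r\theta^2$ satisfies $(\log W)'=2-\kappa-g(W,P)$ and $W(0)=\xi^2$.
So $W\le\xi^{3/2}$ on $[0,T]$ for small $\xi$ and $P$. By the variational
equations, the first and second derivatives of $\log W$ in
$(\log\xi,P)$ grow at most polynomially in $T$. Therefore
\[
\log D-\kappa\log\xi=-\int_0^Tg(W,P)\,dt
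\]
is $O(\xi)$, together with these derivatives.

Write $\tilde I(\xi)=-\xi e^\eta$ and $\gamma(r,P)=\log(\Gamma(r)/r)$.
Equation \eqref{eq:inv} becomes
\begin{equation}\label{eq:eta}
(\kappa+E)\,\eta=\gamma(D(\xi),P),
\end{equation}
where $E$, $D$ and their first derivatives in $(\log\xi,P)$ are
$O(\xi)$. Thus $\log C=\gamma(0,P)/\kappa$ and
\[
\tilde I'=-C+O(\xi),\qquad
\partial_P\tilde I=-\xi\,\partial_PC+O(\xi^2).
\]
The same holds for $\xi<0$ with $1/C$ in place of $C$. Differentiation
of $\xi\circ I=\tilde I\circ\xi$ gives
\[
\xi_v(Iv)\,\partial_PI=\partial_P\tilde I+\tilde I'\xi_P(v)-\xi_P(Iv).
\]
Since $C(0)=1$, the stated limit follows. At $P=0$, with
$Z=\dot\xi/\xi_v$, this identity reads
\[
\dot I(v)=\dot{\tilde I}(\xi(v))/\xi_v(-v)-Z(v)-Z(-v).
\]
The sum $Z(v)+Z(-v)$ is even and affects neither $m_1$ nor $m_3$. This
proves a).

In case b), $\gamma(r,P(\tau))=r\gamma_1(r,\tau)$. If $\gamma_1(0,0)=0$,
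then \eqref{eq:eta} gives
$\dot\eta=\frac12\partial_\tau\gamma_1(0,0)\xi^2+o(\xi^2)$, and
$m_3\ne0$ forces $\partial_\tau\gamma_1(0,0)\ne0$. So, in any event,
$\gamma_1(0,\tau)\ne0$ for small $\tau\ne0$. Then
\[
\tilde I=-\xi-\kappa^{-1}\gamma_1(0,\tau)\xi^{1+\kappa}+o(\xi^{1+\kappa}),
\]
and $\sigma\ne0$ by Proposition \ref{prop:1}\,c).
\end{proof}

\section{Cubic Deformations of the Ellipsoid}\label{sec:3}

Let $0<\rho<1$, and use linear coordinates in which the Euclidean metric
is
\begin{equation}\label{eq:metric}
2\,dx^2+dy^2+(1-\rho)\,dz^2 .
\end{equation}
Then $x^2+y^2+z^2=1$ is a triaxial ellipsoid $M_0$. Put
$\ell=1-(y+z)/2$, which is positive on $M_0$. For a small polynomial $P$
of degree at most $3$, the cubic surface
\[
\ell\cdot(x^2+y^2+z^2-1)=2P
\]
has a strictly convex component $M_P$ near $M_0$. It is the radial graph
of $1+\psi+O(|P|^2)$ over $M_0$, where $\psi=P/\ell$.

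Put $s=\sin v$, $c=\cos v$, $\lambda=\sin^2u$, $\mu=-\rho s^2$ and
$\Delta=\lambda-\mu$. The lines of curvature of $M_0$ are the coordinate
curves of
\begin{equation}\label{eq:coord}
x=\cos u\sqrt{\frac{1-\mu}{1+\rho}},\qquad y=s\sin u,\qquad
z=c\sqrt{\frac{\lambda+\rho}{1+\rho}} .
\end{equation}
The half $x>0$ contains two umbilics,
$U_\pm=(\cos\omega,0,\pm\sin\omega)$, where $\tan\omega=\sqrt\rho$.

Let $\mathcal F$ be the principal foliation of $M_P$ that continues
$v=\mathrm{const}$. It is transversal to the curve
$\Sigma=M_P\cap\{x=0\}$, which is parametrized by radial projection from
$(0,\sin v,\cos v)$. The leaves in $x\ge0$ define an involution $I_P$ of
$\Sigma$, with $I_0(v)=-v$. It has two fixed points, near $0$ and $\pi$,
where Section \ref{sec:2} applies. Elsewhere it is analytic in $(v,P)$.
Denote by $\kappa_\pm$, $C_\pm$, $\sigma_\pm$ the quantities attached to
the continuations of $U_\pm$.

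\subsection{The First Variation}

In this subsection $\psi$ is any analytic function on $M_0$, and dots
refer to radial graphs $1+\tau\psi+O(\tau^2)$. Write the part of $\psi$
that is odd in $y$ as $y\phi$. On $x\geq0$, regard $\phi$ as a function
of $(\lambda,v)$.

\begin{proposition}\label{prop:3}
For $0<v<\pi$,
\begin{equation}\label{eq:mel}
\dot I(v)=(1-\mu^2)\int_0^1
\frac{\sqrt\lambda\,(2c\lambda\phi_\lambda+3s\phi_v)}{\Delta^3}\,
d\lambda+B(v),
\end{equation}
where $B$ is even and analytic on $\R$. If $\psi$ is odd in $x$, then
$B=0$.
\end{proposition}

\begin{proof}
Let $X=(x,y,z)$. From \eqref{eq:coord},
\[
2\Delta X_{\lambda\mu}=X_\mu-X_\lambda,\qquad
|X|^2=2-\rho-\lambda-\mu .
\]
The second fundamental form of $M_0$ is proportional to
$dx^2+dy^2+dz^2=e\,d\lambda^2+g\,d\mu^2$, where
$g=\Delta/((1-\mu)\mu_v^2)$. The first one has coefficients
$E=(1+\lambda)e$ and $G=(1+\mu)g$. With the same normalization, the
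mixed coefficients of $(1+\tau\psi)X$ have variations
\[
\dot F=-\frac{\psi_\lambda+\psi_\mu}2,\qquad
\dot f=-\psi_{\lambda\mu}-\frac{\psi_\lambda-\psi_\mu}{2\Delta}.
\]
To first order, the equation of curvature lines is
$(Eg-Ge)\,d\mu=-\tau(E\dot f-\dot Fe)\,d\lambda$, that is,
\[
dv=\tau(1-\mu)\mu_v\Big[\frac{(1+\lambda)\psi_{\lambda\mu}}{\Delta^2}
+\frac{(1+\mu)\psi_\lambda-(1+2\lambda-\mu)\psi_\mu}{2\Delta^3}\Big]
d\lambda .
\]
The integral of the right side over $-\pi/2\le u\le\pi/2$ is
$\tau\dot I(v)$. Along this path $\lambda$ goes from $1$ to $0$ and
back, so only the odd part $\psi^o=\sqrt\lambda\,s\phi$ contributes.
Integration by parts gives
\[
3(1-\mu^2)\int_0^1\Big(\frac{\psi^o_v}{\Delta^3}
+\frac{\mu_v\psi^o}{\Delta^4}\Big)d\lambda
=3(1-\mu^2)\int_0^1\sqrt\lambda\Big(\frac{s\phi_v}{\Delta^3}
+\frac{c(\lambda+\mu)\phi}{\Delta^4}\Big)d\lambda ,
\]
plus boundary terms. Integrate by parts again, using
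\[
\sqrt\lambda(\lambda+\mu)\Delta^{-4}
=-\tfrac23\partial_\lambda(\lambda^{3/2}\Delta^{-3}).
\]
This gives \eqref{eq:mel}. All the boundary terms are taken at
$\lambda=1$, where $x=0$. They are even and analytic in $v$, and they
vanish if $\phi$ vanishes there.
\end{proof}

The complex lines
\[
\Lambda_{\pm\omega}(\zeta)=
(\cos\omega\mp\zeta\sin\omega,\ i\zeta,\ \pm\sin\omega+\zeta\cos\omega)
\]
lie on the complexified ellipsoid and pass through $U_\pm$. Let
$T_j(\pm\omega)$ be the coefficient of $\zeta^j$ in
$\psi\circ\Lambda_{\pm\omega}$.

\begin{proposition}\label{prop:4}
Up to nonzero real factors that depend only on $\rho$,
\[
\dot\kappa_\pm=\re T_3(\pm\omega),\qquad \dot C_\pm=\im T_3(\pm\omega).
\]
At $U_+$, the function $\dot I$ has an expansion as in Proposition
\ref{prop:2}. If $\im T_3(\omega)=0$ and $\im T_4(\omega)\ne0$, then
$m_3\ne0$.
\end{proposition}

\begin{proof}
By the reflection $z\mapsto-z$, it suffices to treat $U_+$. Near this
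point $\phi$ is an analytic function of $(y^2,z)$. Hence
$\phi=\sum\phi_{ij}\lambda^i\mu^j$ with $\phi_{ij}=\phi_{ji}$. The line
$\Lambda_\omega$ corresponds to $\lambda=\mu=\sqrt\rho\,\zeta$. So
\[
\im T_{n+1}(\omega)=\rho^{n/2}\chi_n,\qquad
\chi_n=\sum_{i+j=n}\phi_{ij}.
\]
Since $s\phi_v=2c\mu\phi_\mu$, the integrand in \eqref{eq:mel} is
$2c\sqrt\lambda(\lambda\phi_\lambda+3\mu\phi_\mu)\Delta^{-3}$.
Elementary integration gives
\[
\int_0^1\frac{\lambda^{i+1/2}}{\Delta^3}\,d\lambda=
\frac\pi8(-1)^i(1-4i^2)|\mu|^{i-3/2}+(\text{analytic in }\mu).
\]
Expand $\lambda\phi_\lambda+3\mu\phi_\mu$ to third order in $\lambda$.
The integral of the remainder is a $C^2$ function of $\mu\leq 0$. Thus,
modulo an even polynomial in $v$ and $O(v^4)$,
\begin{align*}
\dot I&\equiv\frac{\pi c(1-\mu^2)}4\sum_{i+j\le3}
(-1)^{i+j}(i+3j)(1-4i^2)\,\phi_{ij}\,|\mu|^{i+j-3/2}\\
&=\pi c(1-\mu^2)\big(-3\chi_2|\mu|^{1/2}+12\chi_3|\mu|^{3/2}\big).
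\end{align*}
As $|\mu|^{1/2}=\sqrt\rho\sin v$, this proves the claims on $\dot C_+$
and $m_3$.

Both $\dot\kappa_+$ and $T_3(\omega)$ are linear in the $3$-jet of
$\psi$ at $U_+$. Both vanish on polynomials of degree at most $2$, the
first because every triaxial ellipsoid has exponent $2$. The functions
$x_1=z\cos\omega-x\sin\omega$ and $x_2=y$ are orthonormal coordinates on
the tangent plane at $U_+$. On $M_0$, polynomials of degree at most $2$
give all $2$-jets, and also the cubic jets divisible by $x_1^2+x_2^2$.
So it suffices to take $\psi=\re\big(A(x_1-ix_2)^3\big)$, for which
$T_3(\omega)=4A$.

If $A$ is imaginary, the reflection $y\mapsto-y$ shows that
$\dot\kappa_+=0$. If $A\ne0$ is real, the umbilic does not move and the
Monge coefficients satisfy $\dot a=-\dot b\ne0$. Since $a=3b$, it follows
that $\dot\kappa_+\ne0$.
\end{proof}

\subsection{Choice of the Pencil}

The notation $A\asymp B$ means that $A/B$ lies between two positive
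constants.

\begin{proposition}\label{prop:5}
For every sufficiently small $\rho>0$ there are an arbitrarily small
polynomial $p(y)$ of degree at most $3$ and a quadratic form $q(y,z)$
such that the pencil $P=p+\eps xq$ has the following properties.
\begin{itemize}
\item[i)] At $\eps=0$, the exponents $\kappa_+\in(1,2)$ and
$\kappa_-\in(2,3)$ are irrational, and $\sigma_+\ne0$.
\item[ii)] $C_+=C+O(\eps^2)$ with a constant $C\ne1$, and
$C_-=1+O(\eps^2)$.
\item[iii)] $I_{p-\eps xq}-I_{p+\eps xq}\asymp\eps$, uniformly on
$\Sigma$, for small $\eps>0$.
\end{itemize}
\end{proposition}

\begin{proof}
First take $\psi=xq/\ell$ with $q=q_1y^2+q_2yz+q_3z^2$, and put
$A(\omega)=\im T_3(\omega)$. Let $m=(y+z)/2$. Expansion of
$1/\ell=\sum m^j$ gives
\[
T_3(0)=(qm)(i,1),\qquad T_3'(0)=\big(\partial_z(qm^2)-q\big)(i,1).
\]
Hence
\[
A(0)=\tfrac12(q_2+q_3-q_1),\qquad A'(0)=A(0)+q_3-q_2 .
\]
So, for small $\rho$, the equations $A(\omega)=A(-\omega)=0$ are
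independent. They have a solution $q^0$ with $q_2=1$, which tends to
$2y^2+yz+z^2$ as $\rho\to0$. By Proposition \ref{prop:4}, these equations
mean that $\dot C_+=\dot C_-=0$.

Next it will be shown that, for $q=q^0$,
\begin{equation}\label{eq:twist}
\rho\,\dot I(v)\to-2\quad\text{uniformly in $v$, as }\rho\to0 .
\end{equation}
Since $I$ is an involution, $\dot I$ is even, so assume $0<v<\pi$. The
range $\lambda\ge1/2$ contributes $O(1)$ to \eqref{eq:mel}. For
$\lambda\le1/2$ write $\phi=\Phi(Y,z)$, with $Y=y^2$. The derivatives of
$\Phi$ are bounded independently of $\rho$, and $\Phi_z(0,0)=q_2=1$. By
\eqref{eq:coord}, the integrand of \eqref{eq:mel} equals
\[
\frac{8cs^2\lambda^{3/2}}{\Delta^3}\,\Phi_Y
-\frac{2}{\rho\sqrt{1+\rho}}\,\Phi_z\,G_\lambda,\qquad
G=\frac{\lambda^{3/2}(\lambda+\rho)^{1/2}}{\Delta^2}.
\]
The first term has integral $O(\rho^{-1/2})$. For the second, note that
$G=0$ at $\lambda=0$, and that $|G-1|\le2\sqrt{\rho/\lambda}$ because
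$\lambda\le\Delta\le\lambda+\rho$. Also
$\partial_\lambda\Phi_z=O((\lambda+\rho)^{-1/2})$. Integration by parts
against $G-1$ gives
\[
\int_0^{1/2}\Phi_zG_\lambda\,d\lambda=1+O(\sqrt\rho\,|\log\rho|).
\]
This proves \eqref{eq:twist}.

Fix a small $\rho$. For each small $p$ there is a form $q$ near $q^0$
such that, at $P=p$, the derivatives of $C_+$ and $C_-$ in the direction
$xq$ vanish. By Proposition \ref{prop:2}, $\partial_PI$ converges
uniformly on $\Sigma$ as $P\to0$. So, for small $p$ and $\eps$, the
derivative $\partial_\eps I_{p+\eps xq}$ lies between two negative
constants away from the fixed points, and these points move with nonzero
speed. This gives iii).

It remains to choose $p$. Along $\Lambda_{\pm\omega}$, the function
$\ell$ vanishes at $\zeta_\pm=(2\mp\sin\omega)/(\cos\omega+i)$. For
$\psi=p(y)/\ell$, therefore,
\[
T_j(\pm\omega)=\frac{p(i\zeta_\pm)}{\ell(U_\pm)\,\zeta_\pm^{\,j}},
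\qquad j\ge3 .
\]
The points $i\zeta_\pm$ are distinct and lie in the upper half plane.
Real polynomials of degree at most $3$ thus take arbitrary pairs of
complex values at them. By Proposition \ref{prop:4},
$(\kappa_+,C_+,\kappa_-,C_-)$ are local coordinates on the space of
polynomials $p$, with value $(2,1,2,1)$ at $p=0$.

Consider the curve $(2-\tau,1,2+\tau,1)$. For its tangent vector,
$T_3(\omega)$ is real and nonzero, so $T_4(\omega)=T_3(\omega)/\zeta_+$
is not real. By Propositions \ref{prop:4} and \ref{prop:2},
$\sigma_+\ne0$ for small irrational $\tau>0$. Fix such a $\tau$, and move
$C_+$ slightly away from $1$, keeping the other three coordinates fixed.
By continuity $\sigma_+$ remains nonzero. This gives i) and ii).
\end{proof}

\section{Sums along a Deterministic Walk}\label{sec:4}

In this section $\kappa\in(1,2)$ and $C>0$, $C\ne1$, are fixed. For
$\alpha>0$ put
\[
e_m(\alpha)=(-1)^{\lceil m\alpha\rceil-1},\qquad
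h_m(\alpha)=e_1+\dots+e_m,\qquad h_0=0.
\]
This is a deterministic random walk of the kind studied by Aaronson and
Keane \cite{AK}. Call a reduced fraction $\alpha=a/b$ \emph{odd} if $a$
is odd. In this case $e_{m+b}=-e_m$, $e_b=1$, and $e_{b-m}=e_m$ for
$0<m<b$. So $h$ has period $2b$, and
\begin{equation}\label{eq:sym}
h_{b+m}=h_b-h_m\quad(m\ge0),\qquad h_{b+m}=1+h_{b-1-m}\quad(0\le m<b).
\end{equation}
Call an odd fraction \emph{balanced} if $h_b=0$.

For odd $\alpha$ and $|t|<1/2$ define
\begin{gather*}
w_m^\pm=C^{\mp h_m},\qquad
X_m^\pm=w_0^\pm+\dots+w_{m-1}^\pm+\tfrac12w_m^\pm,\\
\Psi^\pm_\alpha(t)=\sum_{m\ge0}(w_m^\pm)^2
\big[(X_m^\pm+tw_m^\pm)^{\kappa-2}-(X_m^\pm-tw_m^\pm)^{\kappa-2}\big],
\end{gather*}
and $\Psi_\alpha=\Psi_\alpha^+-\Psi_\alpha^-$. Omitting the signs, the
term of index $m$ equals
\begin{equation}\label{eq:term}
2\sum_{k\ \mathrm{odd}}\binom{\kappa-2}{k}\,
w_m^{k+2}X_m^{\kappa-2-k}\,t^k .
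\end{equation}
These binomial coefficients are nonzero and have modulus at most $1$.
For large $m$ the term is $O(m^{\kappa-3})$, so the series converge in
$L^1=L^1(-\frac12,\frac12)$.

\begin{proposition}\label{prop:6}
Every odd polynomial $\Pi$ is a limit in $L^1$ of functions
$\Psi_\alpha/\Theta$, with $\alpha$ balanced and $\Theta>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: nearby fractions.} Let $\alpha=A/B$ be odd. The equation
$Ab-aB=1$ has solutions with $a$ even and $b>B$ arbitrarily large. For
$0<m<b$ we have $0<m\alpha-ma/b<1/B$, so $e_m(a/b)=e_m(\alpha)$. Since
$a$ is even, $e_m(a/b)$ has period $b$, and $e_{b-m}=-e_m$ for $0<m<b$.
Therefore
\begin{equation}\label{eq:pal}
h_{b-1}(\alpha)=0,\qquad h_{b-1-m}(\alpha)=h_m(\alpha)\quad(0\le m<b).
\end{equation}
For $N\ge1$ consider the odd fractions
\[
\beta^+=\frac{Na+A}{Nb+B},\qquad \beta^-=\frac{Na+a-A}{Nb+b-B}.
\]
If $B'$ is the denominator of $\beta^\pm$, then
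$\beta^\pm-a/b=\pm1/(bB')$. So for $0<m<B'$ the sign $e_m(\beta^\pm)$
equals $\pm1$ if $b$ divides $m$, and $e_m(a/b)$ otherwise. Thus
\begin{equation}\label{eq:drift}
h_{jb+i}(\beta^\pm)=\pm j+h_i(\alpha),\qquad 0\le i<b,\quad jb+i<B' .
\end{equation}

\emph{Step 2: balancing.} Let $H=h_B(\alpha)$. By \eqref{eq:pal} and
\eqref{eq:drift},
\[
h_{B'}(\beta^+)=H+N,\qquad h_{B'}(\beta^-)=H+1-N .
\]
So one of these fractions, $\beta$, is balanced for a value $N\ge1$ that
does not depend on $b$. As $b\to\infty$, the sequences $h_m(\beta)$ stay
uniformly bounded and agree with $h_m(\alpha)$ for $m<b$. Hence
$\Psi_\beta\to\Psi_\alpha$ in $L^1$. It is therefore enough to prove the
proposition with odd fractions in place of balanced ones.

\emph{Step 3: changing one coefficient.} Fix an odd $k\geq1$ and a sign
$\varsigma$. Put $Q=\max(C,1/C)$. Choose $\beta=\beta^+$ or $\beta^-$ so
that \eqref{eq:drift} reads
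$w^\varsigma_{jb+i}(\beta)=Q^jw_i^\varsigma(\alpha)$. Write $w_m,X_m$ for
$w_m^\varsigma(\beta),X_m^\varsigma(\beta)$, and put
\[
W_r=\sum_{i<b}w_i^\varsigma(\alpha)^r,\qquad
E=\sum_{m\ge b}w_m^{k+2}X_m^{\kappa-2-k},\qquad
E_0=Q^{\kappa N}W_{k+2}W_1^{\kappa-2-k}.
\]
For $N\ge2$,
\begin{equation}\label{eq:E}
K^{-1}E_0\le E\le KE_0,
\end{equation}
where $K$ depends only on $C,\kappa,k$, and not on $\alpha$.

Indeed, consider the block $jb\le m<\min((j+1)b,B')$, with $1\le j\le N$.
On it $Q^{j-1}W_1\le X_m\le Q^{j+1}W_1/(Q-1)$. The sum of $w_m^{k+2}$
over the block is at most $Q^{j(k+2)}W_{k+2}$, with equality if $j<N$.
This gives the lower bound in \eqref{eq:E}, and the upper bound for the
terms with $m<B'$. Now consider the range $lB'\le m<(l+1)B'$, with
$l\ge1$. By \eqref{eq:sym}, its numbers $w_m$ are a rearrangement of the
first $B'$ ones, multiplied by $1$ or $Q^{\pm1}$. There
$X_m\ge lQ^{N-2}W_1$. So this range contributes at most a constant times
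$l^{\kappa-2-k}E_0$, which is summable in $l$. This proves \eqref{eq:E}.

Fix $\delta>0$ and let $b\to\infty$. Then
$W_{k+2}W_1^{\kappa-2-k}\asymp b^{\kappa-1-k}\to0$. So $N=N(b)\ge2$ can
be chosen with $\delta\le E_0\le Q^2\delta$. Compare $\Psi_\beta$ with
$\Psi_\alpha$.
\begin{itemize}
\item The terms with $m<b$ coincide, and the remaining part of
$\Psi_\alpha$ tends to $0$.
\item The remaining part of $\Psi_\beta^{-\varsigma}$ tends to $0$.
Indeed, the numbers $w_m^{-\varsigma}(\beta)$ are bounded above and
$X_b^{-\varsigma}(\beta)\asymp b$. Comparison with $\int X^{\kappa-3}dX$
bounds this part by $O(b^{\kappa-2})$.
\item In $\Psi_\beta^{\varsigma}$ we have $w_m/X_m=O(1/b)$ for all
$m\ge b$. So the powers of $t$ higher than $k$ in \eqref{eq:term}
contribute $O(E/b^2)$ in total.
\end{itemize}
Consequently, in $L^1$,
\[
\Psi_\beta-\Psi_\alpha=2\varsigma\binom{\kappa-2}kE\,t^k
+(\text{an odd polynomial of degree}<k)+o(1),
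\]
with $\delta/K\le E\le KQ^2\delta$.

The sign $\varsigma$ is free, $\delta$ is arbitrarily small, and $K$ does
not depend on $\alpha$. So finitely many repetitions of this operation
add to $\Psi_\alpha$ any prescribed multiple of $t^k$, up to an odd
polynomial of lower degree and an arbitrarily small error.

\emph{Step 4: conclusion.} Fix $\Theta>0$. Start from $\alpha=1$ and
apply Step 3 for $k=\deg\Pi,\dots,3,1$, in this order. This gives an odd
$\beta$ with $\|\Psi_\beta-\Psi_1-\Theta\Pi\|_{L^1}<1$. Divide by
$\Theta$ and let $\Theta\to\infty$.
\end{proof}

\section{Return Maps along the Pencil}\label{sec:5}

Fix the pencil of Proposition \ref{prop:5}. Let $\kappa$, $C$, $\sigma$
be the values of $\kappa_+$, $C_+$, $\sigma_+$ at $\eps=0$. For $\eps>0$
put
\[
J=I_{p+\eps xq},\qquad J^*=I_{p-\eps xq},\qquad f=J^*\circ J .
\]
The reflection $x\mapsto-x$ is an isometry that changes the sign of
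$\eps$. So the leaves of $M_{p+\eps xq}$ in $x\le0$ define the involution
$J^*$, and $f$ is the return map of $\mathcal F$ to $\Sigma$.

Lift $J$ and $J^*$ to decreasing involutions of $\R$ close to $-v$, with
fixed points $V$ and $V^*$. By Proposition \ref{prop:5}\,iii),
\begin{equation}\label{eq:speed}
f(v)-v\asymp\eps .
\end{equation}
Since $J\circ J$ is the identity,
\begin{equation}\label{eq:diff}
\N f=\big((\N J^*-\N J)\circ J\big)J',\qquad
\Sc f=\big((\Sc J^*-\Sc J)\circ J\big)J'^2 .
\end{equation}

The map $f$ is a circle homeomorphism with breaks. Khanin and Vul
\cite{KV} showed that renormalizations of maps with a break approach
fractional linear maps. Here the limit will be the identity, as happens
for the piecewise linear maps conjugate to rational rotations studied in
\cite{GMM}. The cycles come from the first correction to this limit.

\begin{proposition}\label{prop:7}
Let $\alpha=a/b$ be balanced, and let $n\to\infty$ with
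$an\equiv1\pmod{2b}$. There are parameters $\eps=\eps_n\asymp1/n$ and
intervals $Z_0\subset\Sigma$, of length $L\asymp\eps$, such that
$f^n(Z_0)=Z_0$ and $Z_0,\dots,f^{n-1}(Z_0)$ tile $\Sigma$. Let $R$ be the
map $f^n|_{Z_0}$ in the affine coordinate $t\in[-\frac12,\frac12]$. It is
smooth in the interior, except at two points at most. Moreover
\[
\frac{R(t)-t}{\sigma L^\kappa}\longrightarrow Y_\alpha(t)
\]
uniformly, together with the one-sided first derivatives, where
\begin{equation}\label{eq:bvp}
Y_\alpha'''=\Psi_\alpha,\qquad
Y_\alpha(-\tfrac12)=Y_\alpha'(-\tfrac12)=Y_\alpha(\tfrac12)=0 .
\end{equation}
\end{proposition}

\begin{proof}
All constants may depend on $\alpha$.

\emph{Step 1: an umbilic connection.} Write $n=2l+1$. By
\eqref{eq:speed} and continuity, there is an $\eps\asymp1/n$ for which
$f^l(V^*)=V+2\pi b$. The identity
\begin{equation}\label{eq:word}
f^n=(f^l\circ J^*\circ f^{-l})\circ J
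\end{equation}
gives $f^n(V)=V+4\pi b$. So $f$ has rotation number $2b/n$, in lowest
terms. Arrange the orbit of $V$ and its translates by $2\pi\mathbb Z$ in
an increasing sequence $V_m$, with $V_0=V$. Then
\[
V_{m+n}=V_m+2\pi,\quad f(V_m)=V_{m+2b},\quad J(V_m)=V_{-m},\quad
J^*(V_m)=V_{2b-m}.
\]
In particular $V^*=V_b$. Put $Z_m=[V_m,V_{m+1}]$ and $L=|Z_0|$. On
$\Sigma$, the map $f$ permutes these $n$ cells cyclically. Since $n$ is
odd, the fixed points of $J$ and $J^*$ near $\pi$ are interior to cells.
They account for the two exceptional points of $R$.

\emph{Step 2: lengths of the cells.} By \eqref{eq:diff} and bounded
convergence, $\int_\Sigma|\N f|\to0$. The jumps of $\log f'$ inside the
cells are $O(\eps^2)$, by Proposition \ref{prop:5}\,ii). So the variation
of $\log(f^j)'$ on each cell tends to $0$, uniformly for $0\le j\le n$.
The same holds for $\log|J'|$ and $\log|(J^*)'|$.

Put $r_m=|Z_m|/|Z_{m-1}|$. Since $J^*(Z_b)=Z_{b-1}$, we have
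$r_b\to1/C$. For $0\le j\le l$, the map $f^j$ is smooth at $V_b$, because
along this orbit neither involution is applied at one of its fixed
points. It sends $V_b$ to $V_{(2j+1)b}$. Hence $r_{ib}\to1/C$, uniformly
for odd $i\in[1,n]$. Applying $J$ gives $r_{ib}\to C$, uniformly for even
$i\in[1,n]$. This covers all indices modulo $n$. Together with
\eqref{eq:speed}, it shows that $|Z_m|\asymp\eps$ for all $m$.

Fix $m\ge1$ and write $m+jn=ib$ with $0\le j<b$. For large $n$ we have
$1\le i\le n$. Multiplication by $a$ gives $am+j\equiv ib\pmod{2b}$, so
$i\equiv\lceil m\alpha\rceil\pmod2$. Thus $r_m\to C^{-e_m}$. By
\eqref{eq:sym} and $h_b=0$, it follows that
\begin{equation}\label{eq:widths}
|Z_m|/L\to w_m^+,\qquad |Z_{b+m}|/L\to w_m^-\qquad(m\ge0).
\end{equation}

\emph{Step 3: the Schwarzian derivative.} It will be shown that
\begin{equation}\label{eq:schw}
L^{-\kappa}\Sc R\to\sigma\Psi_\alpha\quad\text{in }L^1 .
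\end{equation}
Let $g_m:[-\frac12,\frac12]\to Z_m$ be the affine parametrization of
$Z_0$ followed, modulo $2\pi$, by the appropriate $f^j$ with $0\le j<n$.
Then $\Sc R$ is the sum, over $m$ modulo $n$, of
\begin{equation}\label{eq:two}
(\Sc f\circ g_m)g_m'^2=(\Sc J\circ g_m)g_m'^2
+(\Sc J^*\circ J\circ g_m)\big((J\circ g_m)'\big)^2 .
\end{equation}

Fix $m\ge0$. By Proposition \ref{prop:1}\,b) and \eqref{eq:widths}, the
first summand, divided by $L^\kappa$, tends in $L^1$ to
\[
\sigma(w_m^+)^2(X_m^++tw_m^+)^{\kappa-2}.
\]
The dependence of the exponent on $\eps$ is harmless, because
$L^{O(\eps)}\to1$. For the index $-m-1$, use $\Sc J=-(\Sc J\circ J)J'^2$
and the fact that $J\circ g_{-m-1}$ is decreasing onto $Z_m$. The limit
is $-\sigma(w_m^+)^2(X_m^+-tw_m^+)^{\kappa-2}$. The two limits add up to
the term of index $m$ of $\sigma\Psi_\alpha^+$.

The second summands are treated in the same way, with $V_b$ in place of
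$V_0$. Since the maps $J\circ g_m$ are decreasing, they give the terms of
$\sigma\Psi_\alpha^-(-t)=-\sigma\Psi_\alpha^-(t)$. Hence, for a large
fixed $M$, the sum of \eqref{eq:two} over $-M\le m<M$, divided by
$L^\kappa$, tends to $\sigma\Psi_\alpha+O(M^{\kappa-2})$. The error
consists of the tails of the two series and of $2b$ unpaired terms.

By \eqref{eq:diff}, the other cells contribute to $\|\Sc R\|_{L^1}$ at
most
\begin{equation}\label{eq:tail}
\mathrm{const}\cdot\eps\int_{V_M}^{V_{n-M}}|\Sc J^*-\Sc J|\,dv .
\end{equation}
Apply Proposition \ref{prop:1}\,b) and the mean value theorem in the
parameter. Near $V$, modulo $2\pi$, the integrand is
$O(\eps|v-V|^{\kappa-3})$. Near $\pi$ the exponent $\kappa_-$ exceeds
$2$. There the integrand is bounded on an interval of length $O(\eps)$
around the fixed points, and outside it is
$O(\eps\,\mathrm{dist}^{\kappa_--3})$, which has integral $O(\eps)$.
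Elsewhere it is $O(\eps)$. So \eqref{eq:tail} is
$O(\eps^\kappa M^{\kappa-2}+\eps^2)$. Letting $n\to\infty$ and then
$M\to\infty$ proves \eqref{eq:schw}.

\emph{Step 4: integration.} Since $f^l$ is smooth at $V^*$, equation
\eqref{eq:word} and Proposition \ref{prop:5}\,ii) give
\[
R'(-\tfrac12)=C_+(p+\eps xq)/C_+(p-\eps xq)=1+O(\eps^2).
\]
The jumps of $\log R'$ are $O(\eps^2)$, and so are those of $\nu=\N R$.
To see the latter, write $\nu=\sum_{i<2n}(\N J_i\circ G_i)G_i'$, where
$J_i$ is $J$ or $J^*$ and the $G_i$ are the partial compositions. Here
$|G_i'|\asymp\eps$, with jumps $O(\eps^3)$. The factors
$\N J_i\circ G_i$ are bounded, with jumps $O(\eps^2)$ by Proposition
\ref{prop:1}\,a). There are $O(1/\eps)$ terms, so the claim follows.

Between the jumps, $\nu'=\Sc R+\nu^2/2$. By Step 2, $\int|\nu|\to0$, so
$\int\nu^2=o(\sup|\nu|)$. Put $\nu_0=\nu(-\frac12+)$. Since
$\eps^2=o(L^\kappa)$, equation \eqref{eq:schw} yields
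\[
\nu(t)=\nu_0+\sigma L^\kappa\int_{-1/2}^t\Psi_\alpha
+o(|\nu_0|+L^\kappa).
\]
In particular $\nu_0\to0$. Let $F$ be the third primitive of
$\Psi_\alpha$ with zero $2$-jet at $-\frac12$. Two integrations give
\[
R(t)-t=\tfrac12\nu_0(t+\tfrac12)^2+\sigma L^\kappa F(t)
+o(|\nu_0|+L^\kappa),
\]
with the same error bound for the first derivative. Finally,
$R(\frac12)=\frac12$ forces $\nu_0/(\sigma L^\kappa)\to-2F(\frac12)$.
This gives the limit \eqref{eq:bvp}.
\end{proof}

\section{A Concluding Theorem}\label{sec:6}

\begin{theorem}\label{th:1}
Let $\rho>0$ be sufficiently small, and use linear coordinates on
Euclidean space in which the metric is \eqref{eq:metric}. There are a
polynomial $p(y)$ of degree at most $3$ and a quadratic form $q(y,z)$
such that the pencil of cubic surfaces
\[
\Big(1-\frac{y+z}2\Big)(x^2+y^2+z^2-1)=2p(y)+2\eps\,x\,q(y,z)
\]
has the following properties.
\begin{itemize}
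\item[i)] For small $\eps$, the surface has a compact, strictly convex
component with exactly four umbilics, all of type $D_1$.
\item[ii)] For every $N$ there are arbitrarily small $\eps>0$ for which
this component carries at least $N$ hyperbolic principal cycles.
\end{itemize}
Consequently, for every $d\ge3$ and every $N$, there is a nonempty open
set of real algebraic surfaces of degree $d$ with at least $N$ hyperbolic
principal cycles.
\end{theorem}

\begin{proof}
Take the pencil of Proposition \ref{prop:5}. Property i) holds for every
surface sufficiently close to the ellipsoid.

Choose $0<t_0<\dots<t_N<\frac12$ and put
\[
Y(t)=(1-4t^2)^2\prod_{j=0}^N(t^2-t_j^2).
\]
This polynomial satisfies the boundary conditions in \eqref{eq:bvp}, and
$Y'''$ is odd. The solution of \eqref{eq:bvp} depends continuously, in
the $C^1$ norm, on the right side in $L^1$. By Proposition \ref{prop:6},
there are a balanced $\alpha$ and a $\Theta>0$ such that
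$Y_\alpha/\Theta$ is as close to $Y$ in $C^1$ as desired. In particular,
$\alpha$ can be chosen so that $Y_\alpha$ has $2N+2$ simple zeros in
$(-\frac12,\frac12)$.

By Proposition \ref{prop:7}, for large $n$ the map $R$ has $2N+2$
interior fixed points with one-sided derivatives different from $1$.
Discard the two exceptional points, if they are among them. The leaves
through the others avoid the umbilics, are closed, and have return map
$R$. They are therefore hyperbolic principal cycles. Each one meets
$\Sigma$ in the $f$-orbits of two points $v$ and $J(v)$, so it meets
$Z_0$ at most twice. This gives at least $N$ distinct cycles and proves
ii).

For the last assertion, multiply the equation by $\ell^{d-3}$, which does
not vanish near the convex component. Hyperbolic cycles persist under
small changes of the coefficients.
\end{proof}

\begin{remark}
Since quadrics have no isolated principal cycles, the range $d\ge3$ is
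the largest possible. Since the sets in Theorem \ref{th:1} are open, they
contain surfaces that are nonsingular in $\mathbb{CP}^3$.
\end{remark}

\begin{remark}
The same pencil contains cubic surfaces with dense lines of curvature,
which are algebraic counterparts of the smooth examples in \cite{GS2}. By
\eqref{eq:speed}, the rotation number of $f$ is a nonconstant continuous
function of $\eps$. So it is irrational for uncountably many small
$\eps$. By Proposition \ref{prop:1}\,a), $\log f'$ has bounded variation.
Denjoy's theorem for homeomorphisms with breaks \cite[Chapter VI]{He}
then shows that $f$ is conjugate to a rotation. For these values of
$\eps$, every leaf of $\mathcal F$ is dense in the convex component.
\end{remark}

\end{document}
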